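\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\dbar}{\bar\partial}
\newcommand{\iddbar}{i\partial\bar\partial}
\newcommand{\holo}{\mathcal O}
\newcommand{\Hs}{\mathfrak H}
\newcommand{\A}{\mathcal A}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\im}{im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Levi problem under boundary negativity]{The Levi Problem for Domains with Negative Canonical Bundle along the Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

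\begin{abstract}
Grauert's solution of the Levi problem asserts that strongly pseudoconvex domains in complex manifolds are holomorphically convex. In this article, holomorphic convexity is proven for every relatively compact, locally Stein domain with continuous boundary along which the canonical bundle is negative. It is also proven for complements of divisors which are nef near their support, under the same negativity assumption. The ambient manifold need not be K\"ahler, and no plurisubharmonic exhaustion function is assumed to exist. This completes results of Ohsawa, who mapped such domains, under stronger conditions on the boundary, properly into open subsets of $\C^N$. The proof combines $L^2$ estimates with Kobayashi's completeness criterion for a Hilbert space of pluri-anticanonical sections.
\end{abstract}

\maketitle

\section{Introduction and the main theorem}

A complex manifold $X$ is \emph{holomorphically convex} if the hull
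\[
 \widehat Q:=\{x\in X : \abs{f(x)}\le \sup\nolimits_Q\abs f \text{ for all } f\in\holo(X)\}
\]
of every compact set $Q\subset X$ is compact. A domain $\Omega$ in a complex manifold $M$ is \emph{locally Stein} if every point of $\partial\Omega$ has a neighborhood $V$ such that $V\cap\Omega$ is Stein. For a $C^2$ boundary this is equivalent to Levi pseudoconvexity. The Levi problem on $M$ asks which locally Stein domains are holomorphically convex.

In 1958, Grauert (\cite{Gra58}) showed that a relatively compact domain with strongly pseudoconvex boundary is holomorphically convex. He also found domains with Levi-flat boundary in complex tori on which all holomorphic functions are constant (\cite{Gra63}). Some further assumption is therefore needed when the Levi form degenerates, and a natural one is the negativity of the canonical bundle. Takayama (\cite{Tak98}) proved that a manifold with negative canonical bundle is holomorphically convex provided that it has a smooth plurisubharmonic exhaustion function; the case of surfaces is due to Ohsawa (\cite{Ohs81}). This does not solve the Levi problem for domains, since Diederich and Forn\ae ss (\cite{DF82}) showed that a smoothly bounded pseudoconvex domain need not have such an exhaustion function.

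The problem for domains was taken up by Ohsawa, who assumes the canonical bundle $K_M$ to be negative only near $\partial\Omega$. In \cite{Ohs22} he proved that, if $M$ is K\"ahler and $\partial\Omega$ is of class $C^2$, then $\Omega$ can be mapped properly and with connected fibres onto a locally closed analytic subset of some $\C^N$. A similar result is given there for Zariski open domains in compact manifolds. In \cite{Ohs26} he obtained proper maps into open subsets of $\C^N$ for domains in general complex manifolds. A survey can be found in \cite{Ohs24}. A locally closed analytic subset of $\C^N$ need not be Stein, so these results leave open whether $\Omega$ is holomorphically convex. The aim of this article is to show that it is.

\subsection{The main theorem}

The boundary of $\Omega$ is said to be \emph{continuous} if, near each of its points, there are holomorphic coordinates $(z',z_n)$ in which $\Omega=\{\operatorname{Im} z_n>\gamma(z',\operatorname{Re} z_n)\}$ for some continuous function $\gamma$. This includes all $C^1$ and Lipschitz boundaries.

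An effective divisor $D$ on a compact hermitian manifold $(M,\omega)$ is said to be \emph{nef near its support $\abs D$} if, for every $\varepsilon>0$, the bundle $\holo(D)$ has a smooth metric whose curvature form is $\ge-\varepsilon\omega$ on some neighborhood of $\abs D$. The neighborhood may depend on $\varepsilon$.

\begin{thm}\label{thm:main}
Let $\Omega$ be a relatively compact, locally Stein domain in a complex manifold $M$. Suppose that $K_M$ has a smooth hermitian metric whose curvature is negative on a neighborhood of $\partial\Omega$, and that one of the following holds:
\begin{itemize}
\item[(a)] $\partial\Omega$ is continuous;
\item[(b)] $M$ is compact and $\Omega=M\setminus\abs D$, where $D$ is an effective divisor which is nef near its support.
\end{itemize}
Then $\Omega$ is holomorphically convex. In particular, $\Omega$ is Stein if and only if it contains no compact analytic subset of positive dimension.
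\end{thm}

For a $C^2$ boundary, only the directions in which the Levi form degenerates matter. Indeed, let $\rho$ be a $C^2$ defining function of a pseudoconvex domain $\Omega\Subset M$, and let $h$ be a metric on $K_M^{-1}$ whose curvature form $\Theta_h$ is positive on all non-zero null vectors of the Levi form. By compactness, $\Theta_h+\mu\,\iddbar\rho$ is positive on the complex tangent spaces of $\partial\Omega$ when $\mu$ is large. If $\mu'$ is then taken large, the metric $he^{-\mu\rho-\mu'\rho^2}$ has positive curvature at every point of $\partial\Omega$, and so has any smooth metric which is $C^2$-close to it. This gives the following generalization of Grauert's theorem.

\begin{cor}
Let $\Omega\Subset M$ be a pseudoconvex domain with $C^2$ boundary. If $K_M$ has a smooth metric whose curvature is negative on the null space of the Levi form at every point of $\partial\Omega$, then $\Omega$ is holomorphically convex.
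\end{cor}

Negativity cannot be weakened to semi-negativity in Theorem \ref{thm:main}, as Grauert's domains in tori show. Nor can the condition on the boundary be omitted. For instance, if $M$ is the blow-up of $\mathbb P^2$ at a point, then $K_M$ is negative, while the complement of the exceptional curve is locally Stein and has no non-constant holomorphic functions.

\begin{remark}
The divisor $D$ is nef near its support as soon as $\holo(D)$ has a metric whose curvature is semi-positive on the Zariski tangent spaces of $\abs D$. To see this, multiply the metric by $e^{-\mu\abs s^2}$, where $s$ is a defining section of the reduced divisor and $\mu$ is large.
\end{remark}

\subsection{Methodology}

Set $L:=K_M^{-1}$. Functions are $L$-valued $(n,0)$-forms, so they can be constructed by solving $\dbar$-equations with respect to positively curved singular metrics on $L$. Given a compact set $Q\subset\Omega$ and a point $x$ near $\partial\Omega$, a cut-off function which equals $0$ on $Q$ and $1$ at $x$ is to be corrected to a holomorphic function. This requires a metric which is non-integrable at $x$ but has small integral on a collar separating $x$ from $Q$. The use of singular metrics on $L$ to produce holomorphic functions follows Takayama \cite{Tak98}.

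In the absence of a plurisubharmonic exhaustion function, the difficulty is to control this metric uniformly as $x$ tends to the boundary. This is done with a Hilbert space $\Hs$ of sections of a power of $L$ whose normalized evaluation functionals tend weakly to zero at the boundary, which is the condition in Kobayashi's completeness criterion (ref.~\cite{Kob59}). The sections vanishing to a fixed high order at $x$ form a subspace of bounded codimension. In the limit, passing to this subspace changes the reproducing kernel by finitely many terms, and these are negligible near the boundary. The kernel of the subspace then yields the required metric (see Theorem \ref{thm:criterion}).

The space $\Hs$ is a weighted Bergman space. As in Ohsawa's work (ref.~\cite{Ohs22}, \cite{Ohs24}), the lack of positivity in the interior is handled by an $L^2$ estimate with a compactly supported error term. This reduces Kobayashi's condition to a local approximation property (see \S\ref{sec:local} and \S\ref{sec:global}), which is verified in \S\ref{sec:cont} in case (a) and in \S\ref{sec:div} in case (b).

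\section{Preliminaries}

\subsection{Metrics on the anticanonical bundle}

All manifolds have dimension $n$, and $d\lambda$ denotes the Lebesgue measure in local coordinates. A possibly singular metric on the anticanonical bundle is written as $e^{-\varphi}$ in the frame $\partial/\partial z_1\wedge\dots\wedge\partial/\partial z_n$. Its curvature is $\iddbar\varphi$, and the measure $e^{-\varphi}d\lambda$ is independent of the coordinates. The following two classical theorems are used.

\begin{thm}[see \cite{Hor65} and {\cite[Thm.~5.1]{Dem82}}]\label{thm:L2}
Let $W$ be a Stein manifold with a K\"ahler form $\gamma$, not necessarily complete. Let $e^{-\varphi}$ be a possibly singular metric on $K_W^{-1}$ such that $\iddbar\varphi\ge\gamma$. Then, for every $\dbar$-closed $(0,1)$-form $v$, there is a function $u$ with $\dbar u=v$ and
\[
 \int_W\abs u^2e^{-\varphi}d\lambda\le\int_W\abs v_\gamma^2\,e^{-\varphi}d\lambda ,
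\]
provided that the right hand side is finite.
\end{thm}

\begin{thm}[see \cite{OT87}]\label{thm:OT}
Let $G\subset\C^n$ be a bounded pseudoconvex open set, $\varphi$ a plurisubharmonic function on $G$, and $z\in G$. Then there is $f\in\holo(G)$ with $f(z)=1$ and $\int_G\abs f^2e^{-\varphi}d\lambda\le Ce^{-\varphi(z)}$, where $C$ depends only on $n$ and the diameter of $G$.
\end{thm}

\subsection{Admissible Hilbert spaces}\label{sec:adm}

Let $X$ be a connected non-compact complex manifold and $m\ge1$. Let $\Hs\subset H^0(X,K_X^{-m})$ be a Hilbert space in which convergence implies locally uniform convergence. Its \emph{kernel} is given in local frames by $\kappa:=\sum_j\abs{s_j}^2$, where $\{s_j\}$ is any orthonormal basis. It is smooth, and $\kappa(z)$ is the squared norm of the evaluation at $z$. Moreover, $\kappa^{-1/m}$ is a possibly singular metric on $K_X^{-1}$.

\begin{definition}
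$\Hs$ is said to be \emph{admissible} if there is a compact set $Q_0\subset X$ such that
\begin{itemize}
\item[(H1)] $\Hs$ generates the $1$-jets of $K_X^{-m}$ at every point of $X\setminus Q_0$;
\item[(H2)] for every $s\in\Hs$, the function $\abs s^2/\kappa$ tends to $0$ at infinity in $X$;
\item[(H3)] $\int_{X\setminus Q_0}\kappa^{-1/m}d\lambda<\infty$.
\end{itemize}
\end{definition}

Assume that $\Hs$ is admissible. Then $\dim\Hs=\infty$, since otherwise $1=\sum_j\abs{s_j}^2/\kappa$ would tend to $0$. Let $Z\subset Q_0$ be the set of points at which $\Hs$ does not generate $1$-jets. It is the common zero set of a family of Wronskian determinants, hence a compact analytic set, and it contains the zeros of $\kappa$. The form $\beta:=\iddbar\log\kappa$ is a K\"ahler form on $X\setminus Z$.

\begin{lemma}\label{lem:stein}
There is a non-zero $\sigma\in\Hs$ such that $W:=X\setminus\{\sigma=0\}$ is Stein and disjoint from $Z$.
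\end{lemma}

\begin{proof}
Let $\mathcal B\subset\holo_X$ be the coherent ideal sheaf generated by the elements of $\Hs$, and let $\mathcal I$ be the ideal sheaf of $Z$. The coherent sheaf $K_X^{-m}\otimes\holo_X/\mathcal I\mathcal B$ is supported in the compact set $Z$, so its space of sections is finite-dimensional. Some non-zero $\sigma\in\Hs$ therefore has zero image in this space.

Near a point of $Z$, write $\sigma=\sum_j a_jt_j$ as a finite sum with $a_j\in\mathcal I$ and $t_j\in\Hs$. Then $\abs\sigma^2\le C\kappa\sum_j\abs{a_j}^2$. Thus $\sigma$ vanishes on $Z$, and $\abs\sigma^2/\kappa$ tends to $0$ at $Z$. It also tends to $0$ at the other zeros of $\sigma$ and, by (H2), at infinity. Consequently, $\log(\kappa/\abs\sigma^2)$ is a smooth exhaustion function on $W$. Its Levi form is $\beta>0$, so $W$ is Stein by \cite{Gra58}.
\end{proof}

\begin{lemma}\label{lem:cutoff}
For every compact set $Q\supset Z$ there is a smooth function $\chi\colon X\to[0,1]$ such that $\chi=0$ near $Q$, $\chi=1$ outside a compact set, and $\abs{\dbar\chi}_\beta\le1$.
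\end{lemma}

\begin{proof}
This is Kobayashi's argument. The form $\beta$ is the pull-back of the Fubini--Study form under the evaluation map $X\setminus Z\to\mathbb P(\Hs^*)$. Suppose that a path tending to infinity in $X$ has finite $\beta$-length. Its image then converges to a point $[\ell]$ of the complete metric space $\mathbb P(\Hs^*)$. Along the path, $\abs s^2/\kappa$ tends to $\abs{\ell(s)}^2/\norm\ell^2$ for every $s\in\Hs$, which contradicts (H2).

Hence any hermitian metric on $X$ which equals $\beta$ outside a compact set is complete. There is then a smooth exhaustion function $r$ with $\abs{dr}\le1$ (see \cite[Ch.~VIII, \S2]{Dem}). Take a smooth $\theta\colon\mathbb R\to[0,1]$ with $\theta=0$ on $(-\infty,0]$, $\theta=1$ on $[2,\infty)$ and $\abs{\theta'}\le1$, and set $\chi:=\theta(r-R)$ for a large $R$.
\end{proof}

\subsection{Boundary charts and weights}\label{sec:charts}

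Let $M$ and $\Omega$ be as in Theorem \ref{thm:main}. One may assume that $\partial\Omega\ne\emptyset$. Fix a smooth metric $h=e^{-\varphi_h}$ on $L=K_M^{-1}$ and a hermitian form $\omega>0$ on $M$ such that $\omega=\iddbar\varphi_h$ on an open neighborhood $U$ of $\partial\Omega$.

Write $B_r:=\{\abs z<r\}\subset\C^n$. Fix finitely many coordinate charts centered at points of $\partial\Omega$, each identifying a subset of $U$ with a neighborhood of $\overline B_{10}$, such that the corresponding balls $B_1$ cover $\partial\Omega$. In case (a) they are chosen such that $\Omega\cap B_{10}$ is the part of $B_{10}$ lying above the graph of a continuous function. In each chart, set
\[
 \Omega_r:=\Omega\cap B_r \qquad\text{and}\qquad \delta(z):=\operatorname{dist}(z,B_{10}\setminus\Omega)\quad\text{for }z\in\Omega_4 .
\]
Note that $\delta(z)\le\abs z$, so $\delta$ is also the distance to $\partial\Omega_{10}$. By Oka's theorem, the sets $\Omega_r$ are pseudoconvex and $-\log\delta$ is plurisubharmonic on $\Omega_4$.

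A \emph{weight} means a smooth exhaustion function $\psi\colon\Omega\to[2,\infty)$ such that $\iddbar\psi\ge-A\omega$ on $\Omega$ for some constant $A\ge0$. Given a weight, set
\[
 \Psi:=\tau(\psi),\qquad\text{where }\tau(t):=t-\log t .
\]
On $[1,\infty)$ the function $\tau$ is increasing and $1$-Lipschitz, and $t/2\le\tau(t)\le t$. One has
\begin{equation}\label{eq:Psi}
\begin{aligned}
 \iddbar\Psi&=(1-\psi^{-1})\,\iddbar\psi+i\partial\log\psi\wedge\dbar\log\psi\\
 &\ge-A\omega+i\partial\log\psi\wedge\dbar\log\psi .
\end{aligned}
\end{equation}

For an open set $G\subset\C^n$, let $A^2(G,\varphi)$ be the Hilbert space of $f\in\holo(G)$ with $\int_G\abs f^2e^{-\varphi}d\lambda<\infty$. In each chart, write $\A_r:=A^2(\Omega_r,\Psi)$. A \emph{jet functional at $z$} is a functional of the form
\[
 \ell(f)=af(z)+\sum_{j=1}^n b_j\frac{\partial f}{\partial z_j}(z),\qquad \abs a+\abs b=1 .
\]
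A \emph{boundary sequence} is a sequence of jet functionals $\ell_k$ at points $z_k\in\Omega_1$ of one chart such that $\delta(z_k)\to0$.

\begin{definition}
A weight $\psi$ is said to be \emph{regular} if, in each chart, $\ell_k(f)/\norm{\ell_k}_{\A_3}\to0$ for every boundary sequence $\{\ell_k\}$ and every $f\in\A_3$.
\end{definition}

This condition is unchanged when the norm of $\A_3$ is replaced by an equivalent one.

\section{$L^2$ estimates}

\subsection{A criterion for holomorphic convexity}

\begin{thm}\label{thm:criterion}
A connected non-compact complex manifold $X$ which carries an admissible Hilbert space $\Hs\subset H^0(X,K_X^{-m})$ is holomorphically convex.
\end{thm}

\begin{proof}
The notation of \S\ref{sec:adm} is used. Let $Q\subset X$ be compact, and take an open set $V$ with $Q\subset V\Subset X$. Since $\kappa$ is locally bounded, there is a constant $C_Q$ such that
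\begin{equation}\label{eq:mean}
 \sup_Q\abs f^2\le C_Q\int_V\abs f^2\kappa^{-1/m}d\lambda\qquad\text{for all }f\in\holo(X).
\end{equation}
Fix $\varepsilon>0$ with $4m\varepsilon C_Q<1$. Suppose that the closed set $\widehat Q$ is not compact, so that it contains a sequence $\{x_k\}$ tending to infinity.

Set $N:=2mn$, and let $J_k\subset\Hs$ be the closed subspace of sections vanishing to order at least $N$ at $x_k$. Its codimension is at most $N^n$. After passing to a subsequence, the codimension is a constant $p$, and there are orthonormal bases $e_{1,k},\dots,e_{p,k}$ of $J_k^\perp$ such that $e_{j,k}$ converges weakly to some $e_j\in\Hs$ for each $j$. Weak convergence in $\Hs$ implies locally uniform convergence by Montel's theorem. The kernels $\kappa_k$ of the spaces $J_k$ therefore satisfy
\begin{equation}\label{eq:kernels}
 \kappa_k=\kappa-\sum_{j=1}^p\abs{e_{j,k}}^2\;\longrightarrow\;\kappa_\infty:=\kappa-\sum_{j=1}^p\abs{e_j}^2\qquad\text{locally uniformly.}
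\end{equation}
By (H2), applied to $e_1,\dots,e_p$, and by (H3), there is a compact set $Q'\supset\overline V\cup Q_0$ such that
\[
 \kappa_\infty\ge\frac\kappa2\quad\text{on }X\setminus Q'\qquad\text{and}\qquad\int_{X\setminus Q'}\kappa^{-1/m}d\lambda\le\varepsilon .
\]
Take $\chi$ from Lemma \ref{lem:cutoff} for the set $Q'$. The support $\Sigma$ of $d\chi$ is a compact subset of $X\setminus Q'$, and it does not depend on $k$. In view of (\ref{eq:kernels}), one can now fix $k$ so large that $\kappa_k\ge\kappa/4$ on $\Sigma$ and $\chi=1$ near $x_k$.

Consider the singular metric $e^{-\varphi}$ on $K_X^{-1}$ given by
\[
 \varphi:=\frac1{2m}\,(\log\kappa+\log\kappa_k).
\]
It has the following properties:
\begin{enumerate}
\item $\iddbar\varphi\ge\beta/(2m)$ on $X\setminus Z$, since $\log\kappa_k$ is plurisubharmonic;
\item $e^{-\varphi}\ge\kappa^{-1/m}$ on $X$, and $e^{-\varphi}\le2\kappa^{-1/m}$ on $\Sigma$;
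\item $e^{-\varphi}\ge c\abs{z-x_k}^{-2n}$ near $x_k$ for some $c>0$, since $\kappa_k=O(\abs{z-x_k}^{2N})$.
\end{enumerate}
Apply Theorem \ref{thm:L2} with $\gamma=\beta/(2m)$ on the Stein open set $W$ of Lemma \ref{lem:stein}. It gives a solution of $\dbar u=\dbar\chi$ on $W$ with
\[
 \int_W\abs u^2e^{-\varphi}d\lambda\le2m\int_\Sigma\abs{\dbar\chi}_\beta^2\,e^{-\varphi}d\lambda\le4m\varepsilon .
\]
The function $f:=\chi-u$ is holomorphic on $W$ and, by (2), locally square integrable on $X$. It thus extends holomorphically across the analytic set $X\setminus W$. Near $x_k$ the function $u=1-f$ is holomorphic, so (3) forces $f(x_k)=1$. On $V$ one has $f=-u$, so (2) and (\ref{eq:mean}) give $\sup_Q\abs f^2\le4m\varepsilon C_Q<1$. This contradicts $x_k\in\widehat Q$.
\end{proof}

\subsection{Local estimates}\label{sec:local}

One of the charts of \S\ref{sec:charts} is fixed here. The first lemma is the usual localization principle for Bergman kernels. What is needed later is that its constant does not depend on $\varphi$.

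\begin{lemma}\label{lem:loc}
There is a constant $C_0$, depending only on $n$, such that
\[
 \norm\ell_{A^2(\Omega_2,\varphi)}\le C_0\norm\ell_{A^2(\Omega_3,\varphi)}
\]
for every smooth plurisubharmonic function $\varphi$ on $\Omega_3$ and every jet functional $\ell$ at a point $z\in\Omega_1$.
\end{lemma}

\begin{proof}
Fix $\eta\in C_0^\infty(B_2)$ with $\eta=1$ on $B_{3/2}$. Given $f\in A^2(\Omega_2,\varphi)$, solve $\dbar u=f\dbar\eta$ on $\Omega_3$ by Theorem \ref{thm:L2}, using the function
\[
 w\longmapsto\varphi(w)+\abs w^2+(2n+2)\log\abs{w-z}
\]
and $\gamma=\iddbar\abs w^2$. One has $\abs{w-z}\ge1/2$ on the support of $\dbar\eta$ and $\abs{w-z}\le4$ on $\Omega_3$. Hence $F:=\eta f-u$ satisfies $\norm F_{A^2(\Omega_3,\varphi)}\le C_0\norm f_{A^2(\Omega_2,\varphi)}$. Near $z$ the function $u$ is holomorphic and $\abs u^2\abs{w-z}^{-2n-2}$ is integrable, so $u$ vanishes to order at least $2$ at $z$. Therefore $\ell(F)=\ell(f)$.
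\end{proof}

\begin{lemma}\label{lem:lower}
For every $q>0$ there is $c>0$ such that
\[
 \norm\ell_{A^2(\Omega_3,-q\log\delta)}\ge c\,\delta(z)^{\,n+1-q/2}
\]
for every jet functional $\ell$ at a point $z\in\Omega_1$.
\end{lemma}

\begin{proof}
Theorem \ref{thm:OT} gives $f$ with $f(z)=1$ and $\int_{\Omega_3}\abs f^2\delta^qd\lambda\le C\delta(z)^q$. On the ball of radius $\delta(z)/2$ about $z$ one has $\delta\ge\delta(z)/2$, so the Cauchy estimates give $\abs{df(z)}\le C\delta(z)^{-n-1}$. Evaluating $\ell$ on the functions $(w_j-z_j)f(w)$ and on $f$ yields
\[
 \abs b\le C\delta(z)^{q/2}\norm\ell\qquad\text{and}\qquad\abs a\le C\delta(z)^{q/2}\norm\ell+C\delta(z)^{-n-1}\abs b .
\]
The claim follows from $\abs a+\abs b=1$ and $\delta(z)\le1$.
\end{proof}

\begin{cor}\label{cor:approx}
A weight $\psi$ is regular if, in each chart, every $f\in\A_3$ is a limit in $\A_2$ of functions $g\in\A_2$ with the following property: for some $N\ge0$, which may depend on $g$,
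\begin{equation}\label{eq:growth}
 \abs g+\abs{dg}=O(\delta^{-N})\ \text{ on }\Omega_1\qquad\text{and}\qquad e^{-\Psi}=O(\delta^{2N+2n+4})\ \text{ on }\Omega_3 .
\end{equation}
\end{cor}

\begin{proof}
Let $\{\ell_k\}$ be a boundary sequence. By (\ref{eq:Psi}), $\Psi+C\abs z^2$ is plurisubharmonic for a large $C$. Lemma \ref{lem:loc} therefore gives a constant $C'$, independent of $k$ and $g$, such that
\[
 \frac{\abs{\ell_k(f)}}{\norm{\ell_k}_{\A_3}}\le\frac{\abs{\ell_k(g)}}{\norm{\ell_k}_{\A_3}}+C'\norm{f-g}_{\A_2}.
\]
Set $q:=2N+2n+4$. By (\ref{eq:growth}), $A^2(\Omega_3,-q\log\delta)$ is continuously contained in $\A_3$, so $\norm{\ell_k}_{\A_3}\ge c\,\delta(z_k)^{-N-1}$ by Lemma \ref{lem:lower}. The first term on the right hand side thus tends to $0$ as $k\to\infty$. The second one is arbitrarily small by the choice of $g$.
\end{proof}

\subsection{Existence of an admissible Hilbert space}\label{sec:global}

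Fix a weight $\psi$ and an integer $m\ge1$ with $m+1>A$. The curvature form $\Theta$ of the metric $h^{m+1}e^{-\Psi}$ on $L^{m+1}|_\Omega$ satisfies, by (\ref{eq:Psi}),
\begin{equation}\label{eq:Theta}
 \Theta\ge(m+1-A)\,\omega+i\partial\log\psi\wedge\dbar\log\psi\qquad\text{on }\Omega\cap U .
\end{equation}
Take a compact neighborhood $Q_1\subset\Omega$ of the compact set $\Omega\setminus U$ which does not meet any of the balls $B_{10}$. Let $\widetilde\omega$ be a hermitian metric on $\Omega$ which equals $\Theta$ outside $Q_1$. It is complete, since the exhaustion function $\log\psi$ has bounded gradient by (\ref{eq:Theta}).

Let $T$ and $S$ be the maximal closed extensions of $\dbar$ on the $L^2$-spaces of $L^{m+1}$-valued $(n,0)$-forms and $(n,1)$-forms respectively, with respect to these metrics. The $(n,0)$-forms are the sections of $L^m$. Set
\[
 \Hs_m:=\ker T=\Bigl\{s\in H^0(\Omega,L^m):\int_\Omega\abs s^2e^{-\varphi_m}d\lambda<\infty\Bigr\},
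\]
where $\varphi_m:=\Psi+(m+1)\varphi_h$ in local frames. Denote by $P$ the orthogonal projection onto $\Hs_m$. No curvature condition is available on $Q_1$, but the usual $L^2$ estimate survives for weakly null sequences.

\begin{lemma}\label{lem:ess}
Suppose that $w_k\in\Dom T$ tends weakly to $0$ and that $Tw_k$ is bounded. Then
\[
 \limsup_{k\to\infty}\norm{w_k-Pw_k}^2\le2\limsup_{k\to\infty}\norm{Tw_k}^2 .
\]
\end{lemma}

\begin{proof}
Take a smooth $\eta\colon\Omega\to[0,1]$ which vanishes near $Q_1$ and equals $1$ outside a compact set $Q_2$. Near the support of $\eta$, the metric $\widetilde\omega$ is K\"ahler and equals the curvature form. For a smooth compactly supported $(n,1)$-form $v$, the Bochner--Kodaira--Nakano inequality then gives $\norm{\eta v}^2\le\norm{T^*(\eta v)}^2+\norm{S(\eta v)}^2$. It follows that
\begin{equation}\label{eq:basic}
 \norm v^2\le2\norm{T^*v}^2+2\norm{Sv}^2+C\norm v_{L^2(Q_2)}^2 .
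\end{equation}
Since $\widetilde\omega$ is complete, this extends to all $v\in\Dom T^*\cap\Dom S$ (see \cite[Ch.~VIII, Thm.~3.2]{Dem}).

By interior elliptic estimates and Rellich's lemma, the restriction map from $\Dom T^*\cap\Dom S$, with the graph norm, to $L^2(Q_2)$ is compact. Together with (\ref{eq:basic}), this shows that every bounded sequence $\{v_k\}$ with $T^*v_k\to0$ and $Sv_k\to0$ has a convergent subsequence. Hence $T$ and $T^*$ have closed range (see \cite[\S1.1]{Hor65}).

Now $u_k:=w_k-Pw_k$ lies in $(\ker T)^\perp=\im T^*$. Write $u_k=T^*v_k$ with $v_k\in\im T\subset\ker S$. Then $v_k$ is the image of $w_k$ under a bounded linear operator, so it tends weakly to $0$. It is bounded in the graph norm, so it tends to $0$ in $L^2(Q_2)$. By (\ref{eq:basic}), $\norm{v_k}\le\sqrt2\norm{u_k}+o(1)$. Therefore,
\[
 \norm{u_k}^2=\langle T^*v_k,w_k\rangle=\langle v_k,Tw_k\rangle\le\bigl(\sqrt2\norm{u_k}+o(1)\bigr)\norm{Tw_k},
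\]
and the lemma follows.
\end{proof}

\begin{prop}\label{prop:adm}
If $\psi$ is a regular weight, then $\Hs_m$ is admissible on $\Omega$ for all large $m$. Consequently, $\Omega$ is holomorphically convex.
\end{prop}

\begin{proof}
Fix $\chi_0\in C_0^\infty(B_3)$ with $0\le\chi_0\le1$ and $\chi_0=1$ on $B_2$. Let $C_1$ be an upper bound for $\abs{\dbar\chi_0}^2_\omega$ in all the charts. Take $m$ so large that $m+1>A$ and
\begin{equation}\label{eq:m}
 \frac{2C_0^2C_1}{m+1-A}<\frac14 .
\end{equation}
In each chart, $\varphi_m$ is plurisubharmonic on $\Omega_3$, and $\A_r':=A^2(\Omega_r,\varphi_m)$ is the space $\A_r$ with an equivalent norm.

Let $\{\ell_k\}$ be a boundary sequence, and let $f_k\in\A_3'$ be the unit vector such that $\ell_k=\norm{\ell_k}_{\A_3'}\langle\,\cdot\,,f_k\rangle$. The regularity of $\psi$ means that $f_k$ tends weakly to $0$. Regard $w_k:=\chi_0f_k$, extended by zero, as a smooth section of $L^m$ on $\Omega$. Then $w_k$ tends weakly to $0$, $\norm{w_k}\le1$, and $\norm{Tw_k}^2\le C_1/(m+1-A)$ by (\ref{eq:Theta}). By Lemma \ref{lem:ess} and (\ref{eq:m}), the section $u_k:=w_k-Pw_k$ satisfies $C_0\norm{u_k}\le1/2$ for large $k$. Since $u_k$ is holomorphic on $\Omega_2$, Lemma \ref{lem:loc} gives
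\[
 \abs{\ell_k(Pw_k)}\ge\ell_k(f_k)-\norm{\ell_k}_{\A_2'}\norm{u_k}\ge\tfrac12\norm{\ell_k}_{\A_3'} .
\]
As $\norm{Pw_k}\le1$, it follows that
\begin{equation}\label{eq:compare}
 \norm{\ell_k}_{\Hs_m}\ge\tfrac12\norm{\ell_k}_{\A_3'}>0\qquad\text{for all large }k .
\end{equation}

Every sequence tending to infinity in $\Omega$ has a subsequence which lies in the set $\Omega_1$ of one chart and along which $\delta\to0$. If (H1) failed, there would thus be a boundary sequence annihilating $\Hs_m$, contrary to (\ref{eq:compare}).

Next, take $\ell_k$ to be the evaluation at $z_k$, so that $\norm{\ell_k}_{\Hs_m}^2=\kappa(z_k)$. Regularity and (\ref{eq:compare}) give $\abs{f(z_k)}^2/\kappa(z_k)\to0$ for every $f\in\A_3$. Taking $f$ to be the restriction of a section in $\Hs_m$ proves (H2). Taking $f=1$ shows that $\kappa^{-1/m}$ is bounded near $\partial\Omega$ in each $\Omega_1$, which proves (H3). The last assertion follows from Theorem \ref{thm:criterion}.
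\end{proof}

It remains to find a regular weight in each of the two cases.

\section{The case of continuous boundary}\label{sec:cont}

\subsection{Construction of the weight}

The local boundary distances are patched together in the standard way (cf.~\cite{Ele75}).

\begin{lemma}\label{lem:weight}
There is a weight $\psi$ such that $\psi+(4n+8)\log\delta$ is bounded on $\Omega_3$ in each chart.
\end{lemma}

\begin{proof}
Label the charts by an index $\alpha$. By Richberg's theorem (see \cite[Ch.~I, \S5]{Dem}), the continuous strictly plurisubharmonic function $-\log\delta_\alpha+\abs z^2$ on $\Omega_4^\alpha$ lies within distance $1$ of a smooth plurisubharmonic function $\rho_\alpha$. On $\Omega_3^\alpha$, the function $\delta_\alpha$ is comparable to the $\omega$-distance to $\partial\Omega$. Hence $\abs{\rho_\alpha-\rho_{\alpha'}}\le C$ on $\Omega_3^\alpha\cap\Omega_3^{\alpha'}$ for some constant $C$.

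Take smooth functions $\eta_\alpha\le0$ which equal $0$ on $B_1^\alpha$ and $-C-3$ outside $B_2^\alpha$. Let $\psi_0(z)$ be the regularized maximum, with parameter $1$ (see \cite[Ch.~I, Lemma 5.18]{Dem}), of a large constant $c\ge1$ and of the numbers $\rho_\alpha(z)+\eta_\alpha(z)$ for those $\alpha$ with $z\in B_3^\alpha$.

If $z\in\Omega_3^\alpha\setminus B_2^\alpha$, the entry with index $\alpha$ is smaller by at least $3$ than some other entry, and so has no effect. Indeed, the entry with index $\alpha'$ serves if $z\in B_1^{\alpha'}$, and the constant $c$ serves on the compact set $\Omega\setminus\bigcup_{\alpha'}B_1^{\alpha'}$. Therefore $\psi_0$ is smooth on $\Omega$, and $\iddbar\psi_0$ is bounded below by a multiple of $\omega$. Moreover, $\psi_0+\log\delta_\alpha$ is bounded on $\Omega_3^\alpha$. Set $\psi:=(4n+8)\psi_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} in case (a)}

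By Proposition \ref{prop:adm}, it suffices to verify the hypothesis of Corollary \ref{cor:approx} for the weight of Lemma \ref{lem:weight}. This is done by inward translation, as in Chen's proof of Bergman completeness for such domains in $\C^n$ (ref.~\cite{Chen99}).

Fix a chart. On $\Omega_3$ one has $e^{-\Psi}\le e^{-\psi/2}\le C\delta^{2n+4}$. Since $\tau$ is $1$-Lipschitz, $e^{-\Psi}$ is comparable to $\varpi(\delta)$ on $\Omega_3$, where
\[
 \varpi(t):=\exp\bigl(-\tau\bigl((4n+8)\log(10/t)\bigr)\bigr)
\]
is an increasing function of $t\in(0,4]$.

Set $e:=(0,\dots,0,i)$ and let $0<t<1$. The choice of the chart gives $(\overline\Omega\cap\overline B_4)+te\subset\Omega$. For $f\in\A_3$, the function $f_t(z):=f(z+te)$ is therefore holomorphic on a neighborhood of the closure of $\Omega_2$. It thus satisfies (\ref{eq:growth}) with $N=0$.

For $z\in\Omega_2$, the open ball of radius $\delta(z)$ about $z$ lies in $\Omega_4$, so its translate by $te$ lies in $\Omega$. Hence $\delta(z+te)\ge\delta(z)$, and
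\[
 \abs{f_t(z)}^2\varpi(\delta(z))\le F(z+te)\qquad\text{for }z\in\Omega_2 ,
\]
where $F\in L^1(\C^n)$ is the function $\abs f^2\varpi(\delta)$ on $\Omega_3$, extended by zero. As $t\to0$, the right hand side converges to $F$ in $L^1$, and $f_t\to f$ pointwise. The generalized dominated convergence theorem then gives $f_t\to f$ in $\A_2$. This completes the proof in case (a). \qed

\section{The divisorial case}\label{sec:div}

Translations are not available when the boundary is a divisor. Instead, a weight which grows faster than every multiple of $-\log\delta$ is used, and functions are approximated by functions with poles of finite order.

\subsection{Construction of the weight}

Let $s_D$ be the canonical section of $\holo(D)$. For each $j\ge1$, choose a smooth metric $h_j$ on $\holo(D)$ whose curvature is $\ge-4^{-j}\omega$ on an open neighborhood $U_j$ of $\abs D$. Then $\rho_j:=-\log\abs{s_D}^2_{h_j}$ is a smooth exhaustion function on $\Omega$, and $\iddbar\rho_j\ge-4^{-j}\omega$ on $\Omega\cap U_j$.

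Take a smooth convex function $\theta$ on $\mathbb R$ such that $\theta(t)=0$ for $t\le0$ and $\theta(t)=t-1$ for $t\ge2$. Set $v_j:=\theta(2^j\rho_j-c_j)$, where $c_j$ is so large that $v_j$ vanishes near the compact set $(M\setminus U_j)\cup\{\rho_1\le j\}$. Then $\iddbar v_j\ge-2^{-j}\omega$ on all of $\Omega$. Define
\[
 \psi_j:=2+v_1+\dots+v_j\qquad\text{and}\qquad\psi:=2+\sum_{j\ge1}v_j ,
\]
the latter sum being locally finite. All of these functions are weights with $A=1$. Set $\Psi_j:=\tau(\psi_j)$, so that $\Psi_j\le\Psi$.

In each chart, the \L ojasiewicz inequality gives $c\,\delta^{N_0}\le\abs{s_D}\le C\delta$ on $\Omega_3$ for some $N_0$. It follows that, on $\Omega_3$,
\begin{equation}\label{eq:orders}
\begin{aligned}
 e^{-\Psi}&=O(\delta^q)&&\text{for every }q>0,\\
 e^{\Psi_j}&=O(\delta^{-q_j})&&\text{for some }q_j>0 .
\end{aligned}
\end{equation}

\subsection{Proof of Theorem \ref{thm:main} in case (b)}

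Again it suffices to verify the hypothesis of Corollary \ref{cor:approx}. Fix a chart and $f\in\A_3$. By (\ref{eq:Psi}), there is a constant $C_2$, independent of $j$, such that
\[
 \gamma_j:=\iddbar(\Psi_j+C_2\abs z^2)\ge i\partial\log\psi_j\wedge\dbar\log\psi_j+\iddbar\abs z^2\qquad\text{on }\Omega_3 .
\]
Take a smooth $\eta\colon\mathbb R\to[0,1]$ with $\eta=1$ on $(-\infty,0]$, $\eta=0$ on $[2,\infty)$ and $\abs{\eta'}\le1$. For $\nu\ge1$, set $\eta_\nu:=\eta(\log\psi-\nu)$. Choose $j=j(\nu)$ so large that $\psi_j=\psi$ near the compact set $\{\psi\le e^{\nu+2}\}$, which contains the support of $\eta_\nu$. Then $\abs{\dbar\eta_\nu}_{\gamma_j}\le1$. Theorem \ref{thm:L2} gives a solution of $\dbar u_\nu=f\dbar\eta_\nu$ on $\Omega_3$ with
\[
 \int_{\Omega_3}\abs{u_\nu}^2e^{-\Psi_j}d\lambda\le e^{9C_2}\int_{\Omega_3\cap\{\psi\ge e^\nu\}}\abs f^2e^{-\Psi}d\lambda .
\]
The right hand side tends to $0$ as $\nu\to\infty$. Since $e^{-\Psi}\le e^{-\Psi_j}$, the holomorphic functions $g_\nu:=\eta_\nu f-u_\nu$ converge to $f$ in $\A_3$, and hence in $\A_2$.

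Each $g_\nu$ belongs to $A^2(\Omega_3,\Psi_j)$, because $\Psi_j=\Psi$ on the support of $\eta_\nu$. By (\ref{eq:orders}) and the Cauchy estimates on balls of radius $\delta/2$, one has $\abs{g_\nu}+\abs{dg_\nu}=O(\delta^{-N})$ on $\Omega_1$ for some $N=N(\nu)$. The second condition in (\ref{eq:growth}) holds for every $N$ by (\ref{eq:orders}). Thus $\psi$ is regular, and Proposition \ref{prop:adm} completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
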